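\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{\bf Individual Risk on a Prescribed Sample Space:\\ A Universal Lebesgue Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun and Zhang constructed an extension of the Lebesgue unit interval, together with a special sample space, on which a continuum of independent shocks is measurable in a Fubini extension and so obeys the exact law of large numbers. We show that the sample space and the shocks can both be given in advance. Over one fixed, translation-invariant Lebesgue extension, any family of processes on any sample space has modifications measurable in a common Fubini extension, provided only that an evidently necessary measurability condition holds. In particular, this agent space has a rich Fubini extension with every saturated sample space. We characterize all agent spaces with the latter property. Every saturated agent space has it if and only if $\{-1,1\}^{\omega_1}$ is a union of $\aleph_1$ null sets, a statement independent of ZFC.
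\end{abstract}

\section{Introduction}

Since Aumann \cite{Aumann}, a large population has been represented by an atomless probability space, most often the Lebesgue unit interval. When the agents face independent shocks, one would like the shocks to cancel in every coalition. The usual product of the agent space and the sample space cannot express this, because a nondegenerate independent process is not jointly measurable; see \cite{Doob}, \cite{Judd} and \cite{Sun}. Sun \cite{Sun} showed that the cancellation does hold for processes measurable in a Fubini extension of the product. Such an extension is called rich if it carries an essentially pairwise independent process with uniform distributions.

The Lebesgue interval itself is never a factor of a rich Fubini extension. Sun and Zhang \cite[Theorem 1]{SZ} proved that some extension of it is, and their theorem remains in regular use, for instance in models of graphon interaction such as \cite{AACG}. Podczeck \cite{Podczeck} then proved that the possible factors are exactly the saturated (super-atomless) probability spaces. In both results the second factor is built to suit the first. For two prescribed factors, Podczeck gave a sufficient condition in terms of increasing families of null sets, which can be verified under hypotheses such as the continuum hypothesis.

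A modeler, however, usually starts with a sample space and with particular shocks defined on it. Hammond and Sun \cite{HS06,HS16} showed that such data give rise to a ``one-way'' Fubini extension, in which one may integrate first over states and then over agents. They also showed that the opposite order, which is the one needed for aggregation, may be unavailable. This suggests asking whether it can be recovered by changing each agent's shock on an event of probability zero.\footnote{For the usual product $\sigma$-algebra and its extensions by null sets, this is the classical problem of measurable modifications; see \cite{Cohn} and \cite{BMS}. Nondegenerate independent processes lie outside the scope of those results.}

We prove in ZFC that it always can, over a single extension of the Lebesgue interval. The sample space is left as it is, the shocks may be correlated in any way, and any number of processes can be treated at once. It follows that this one agent space has a rich Fubini extension with \emph{every} saturated sample space. One would then like to know whether the agent space may also be an arbitrary saturated space. We give necessary and sufficient conditions on the agent space, and deduce the exact set-theoretic content of the assertion that all saturated pairs work. That assertion is independent of ZFC, and it remains unprovable when both spaces are required to have Maharam type at least the continuum.

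Section 2 collects the definitions and Section 3 states the results. All proofs are in the Appendix.

\section{Basics}

The agent space $(I,\cI,\lambda)$ and the sample space $(\Omega,\cF,P)$ are complete probability spaces. The product $\sigma$-algebra $\cI\otimes\cF$ is not completed. Sections of a set or function on $I\times\Omega$ are indicated by subscripts $i$ and $\omega$. A \emph{process} is a map $f$ from $I\times\Omega$ to a Polish space such that every $f_i$ is a random variable. It is \emph{essentially pairwise independent} if, for almost every $i$, the variable $f_i$ is independent of $f_j$ for almost every $j$. A \emph{uniform} variable is one that is uniformly distributed on the unit interval, and $\cc$ is the cardinality of the continuum.

\begin{definition}
A probability space $(I\times\Omega,\cW,Q)$ extending $(I\times\Omega,\cI\otimes\cF,\lambda\otimes P)$ is a \emph{Fubini extension} if, for each $Q$-integrable $h$, almost all sections $h_i$ and $h_\omega$ are integrable, and both iterated integrals exist and equal $\int h\ud Q$. It is \emph{rich} if some $\cW$-measurable, essentially pairwise independent process $f$ has every $f_i$ uniform.
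\end{definition}

The interest of this notion comes from the exact law of large numbers, which is part of Theorem 2.8 of \cite{Sun}.

\begin{lemma}\label{L:lln}
Let $f$ be essentially pairwise independent and measurable in a Fubini extension. Then $f$ has \emph{coalitional aggregate certainty}: for each $S\in\cI$ and almost every $\omega$, the function $f_\omega$ is measurable and $\lambda(S\cap f_\omega^{-1}(B))=\int_S P(f_i\in B)\ud\lambda$ for all Borel sets $B$.
\end{lemma}

A process $\tilde f$ is a \emph{modification} of $f$ if $\tilde f_i=f_i$ almost surely for \emph{every} $i$. Passing to modifications preserves all joint distributions. For a single process, the next condition is the one used by Hammond and Sun \cite{HS08,HS16}.

\begin{definition}
A family $(f^a)_{a\in A}$ of processes is \emph{event-wise measurable} if
\[
i\mapsto P\bigl(E\cap\{f^{a_1}_i\in B_1,\dots,f^{a_n}_i\in B_n\}\bigr)
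\]
is $\cI$-measurable for all $E\in\cF$, all $a_1,\dots,a_n\in A$ and all Borel sets $B_1,\dots,B_n$.
\end{definition}

Let $\tau(\lambda)$ be the least Hilbert dimension of $L^2(S,\lambda)$ as $S$ ranges over the sets of positive measure. The space is \emph{saturated} if $\tau(\lambda)$ is uncountable. We use Maharam's theorem \cite[\S\S331--332]{Fremlin} in the following form: for an uncountable cardinal $\theta$, one has $\tau(\lambda)\ge\theta$ if and only if the space carries $\theta$ independent uniform variables.

The spaces $\{-1,1\}^\Gamma$ always carry the completed fair-coin measure, denoted by $m$. Put $D=\{-1,1\}^{\omega_1}$, and let $\cov(D)$ be the least number of null sets that cover $D$. Then $\aleph_1\le\cov(D)\le\cc$; see \cite{DP} for more on this cardinal. Every saturated space admits a measure-preserving map into $D$.

\begin{definition}
A set $Z\subseteq I\times\Omega$ is \emph{skew} if $P(Z_i)=0$ for every $i$ and $\lambda(Z_\omega)=1$ for every $\omega$.\footnote{The prototype is Sierpi\'nski's subset of the unit square \cite{Sierpinski}, obtained from the continuum hypothesis. The skew sets in the proof of Theorem \ref{T:main} need no such hypothesis. A skew set is of course never measurable in a Fubini extension.}
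\end{definition}

\section{The main results}

\begin{theorem}\label{T:main}
There is an extension $(I,\cI,\lambda)$ of the Lebesgue unit interval, invariant under every Borel bijection of $I=[0,1]$ that preserves Lebesgue measure, with the following property. For every sample space $(\Omega,\cF,P)$ and every family $(f^a)_{a\in A}$ of processes on $I\times\Omega$, of any cardinality, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a Fubini extension of $\lambda\otimes P$ in which every $f^a$ has a measurable modification.
\item[(ii)] The family is event-wise measurable.
\end{enumerate}
\end{theorem}

For independent shocks, condition (ii) asks only that the distributions depend measurably on the agent. This gives the following consequences.

\begin{corollary}\label{C:main}
Let $(I,\cI,\lambda)$ be the space constructed for Theorem \ref{T:main}, and let $(\Omega,\cF,P)$ be any sample space.
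\begin{enumerate}
\item[(a)] Let $f$ be essentially pairwise independent, with $i\mapsto P(f_i\in B)$ measurable for each Borel set $B$. Then $f$ has a modification that is measurable in a Fubini extension and has coalitional aggregate certainty.
\item[(b)] The product $\lambda\otimes P$ has a rich Fubini extension if and only if $P$ is saturated.
\item[(c)] Suppose $\tau(P)\ge\cc$. Then there is one Fubini extension such that, for every Polish space $X$ and every measurable map $\varphi$ from $I$ to the Borel probability measures on $X$, some measurable process $f$ has mutually independent $f_i$, $i\in I$, with $Pf_i^{-1}=\varphi(i)$ for every $i$.
\end{enumerate}
\end{corollary}

Part (c) contains the theorem of Sun and Zhang. It applies to the ordinary Kolmogorov product $[0,1]^I$, with no enlargement of its measure, and also to $(\Omega,\cF,P)=(I,\cI,\lambda)$.

\begin{remark}\rm
Modifications cannot be dispensed with in Theorem \ref{T:main}. For the coordinate process on $[0,1]^I$, the sample functions with countable support form a set of outer measure one. By Lemma \ref{L:lln}, that process is itself measurable in no Fubini extension; compare \cite[Proposition 6.1]{Sun}. The modification we construct keeps every random variable up to a null event, but it replaces the sample functions.
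\end{remark}

We next determine which agent spaces are compatible with all saturated sample spaces.

\begin{theorem}\label{T:char}
For any probability space $(I,\cI,\lambda)$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every saturated $(\Omega,\cF,P)$, the product $\lambda\otimes P$ has a rich Fubini extension.
\item[(ii)] The product $\lambda\otimes m$ on $I\times D$ has a rich Fubini extension.
\item[(iii)] The set $I$ is a union of $\aleph_1$ null sets, $\tau(\lambda)\ge\cov(D)$, and $I\times D$ contains a skew set.
\item[(iv)] The set $I$ is a union of $\aleph_1$ null sets, and every event-wise measurable process, on any sample space, has a modification measurable in a Fubini extension.
\end{enumerate}
\end{theorem}

Thus a skew set, which is the device behind Theorem \ref{T:main}, is also necessary. The criterion settles whether saturation of the two factors is enough.

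\begin{theorem}\label{T:ind}
{\rm (a)} The following are equivalent.
\begin{enumerate}
\item[(i)] The product of any two saturated spaces has a rich Fubini extension.
\item[(ii)] The product of any saturated extension of the Lebesgue interval with any saturated space has a rich Fubini extension.
\item[(iii)] $\cov(D)=\aleph_1$.
\end{enumerate}
{\rm (b)} Suppose that $\cov(D)>\aleph_1$ and that $I$ has a non-null subset of cardinality $\aleph_1$. Then there is no set $\Gamma$ for which the product measure on $I\times\{-1,1\}^\Gamma$ has a rich Fubini extension.
\end{theorem}

The implication from (iii) to (i) rests on the increasing families of null sets used in \cite{Podczeck}. The new content lies in the converse and in part (b).

\begin{remark}\rm
Condition (iii) of Theorem \ref{T:ind} follows from the continuum hypothesis. It fails under Martin's axiom with $\cc>\aleph_1$, as one sees by applying the axiom to the compact subsets of $D$ of positive measure. Hence (i) and (ii) are independent of ZFC.

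Raising the Maharam types to $\cc$ does not remove the difficulty. Add $\aleph_2$ random reals to a model of the continuum hypothesis. In the extension, $\cov(D)=\cc=\aleph_2$, and $\{-1,1\}^\cc$ has a non-null subset $A$ of cardinality $\aleph_1$ \cite[\S552]{Fremlin}.\footnote{View the generic object as an $\omega_2\times\omega_2$ matrix of signs. A null Baire set is coded using countably many rows, and every other row avoids it. So any $\aleph_1$ rows form a non-null set, and $\aleph_1$ null sets cannot cover the space.} By part (b), the product of $\{-1,1\}^\cc$ with itself has no rich Fubini extension in this model. Moreover, $A$ with its normalized subspace measure satisfies the first two requirements of Theorem \ref{T:char}(iii) but not the third. So the skew set cannot be omitted from that criterion.
\end{remark}

We do not obtain a criterion for an arbitrary individual pair of spaces. In particular, we do not know whether a rich Fubini extension on $I\times\{-1,1\}^\Gamma$ forces a skew set when $|\Gamma|>\aleph_1$.

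\section{Appendix}

We begin with two elementary lemmas, the first of which is a standard use of Bessel's inequality.

\begin{lemma}\label{L:bessel}
Let $f$ be essentially pairwise independent, $b$ a bounded Borel function, and $h\in L^2(P)$. Then $b(f_i)$ and $h$ are uncorrelated for almost every $i$. In particular, $f$ is event-wise measurable if $i\mapsto P(f_i\in B)$ is measurable for every Borel set $B$.
\end{lemma}

\pf{Proof} Otherwise, for some $\varepsilon>0$, the covariance exceeds $\varepsilon$ in absolute value on a non-null set of agents. Avoiding finitely many null sets at each stage, choose $i_1,i_2,\dots$ in this set with the $f_{i_n}$ pairwise independent. The centered variables $b(f_{i_n})-\int b(f_{i_n})\ud P$ are orthogonal and bounded, so their inner products with $h$ tend to zero. This is a contradiction. For the last assertion, $P(E\cap\{f_i\in B\})=P(E)P(f_i\in B)$ for almost every $i$, and $\lambda$ is complete. \eop

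\begin{lemma}\label{L:reduce}
Fix $(I,\cI,\lambda)$. Suppose that every event-wise measurable family of $\{0,1\}$-valued processes on a saturated sample space has modifications measurable in a common Fubini extension. Then the same holds for Polish-valued processes on any sample space. The statement remains true if all families are required to be countable.
\end{lemma}

\pf{Proof} Identify each target space with a Borel subset of $\{0,1\}^\N$ and modify the coordinate processes. Where the resulting sequence falls outside the Borel subset, replace it by a fixed point of that subset. This reduces the problem to $\{0,1\}$-valued processes.

Let $\Omega'$ be the union of a maximal disjoint family of sets of positive measure with separable $L^2$. Then $L^2(\Omega')$ is separable, and $\Omega''=\Omega\setminus\Omega'$ is either null or saturated after normalization. Choose successively finer finite partitions $\Pi_n$ of $\Omega'$ that generate its $\sigma$-algebra modulo null sets. For a process $w$ in the family, put $w^n(i,\omega)=P(w_i=1\mid C)$ when $\omega\in C\in\Pi_n$, with value $0$ on null cells. Event-wise measurability makes $w^n$ product measurable. For every $i$, martingale convergence gives $w^n_i\to w_i$ almost surely on $\Omega'$. So the indicator of $\{w^n\to1\}$ is a product measurable modification of $w$ on $I\times\Omega'$.

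If $\Omega''$ is null, extend this modification by zero. Otherwise apply the hypothesis on $\Omega''$. The weighted sum of the resulting Fubini extension and the usual product on $I\times\Omega'$ is a Fubini extension on $I\times\Omega$. \eop

The next proposition is the core of Theorem \ref{T:main}. We simulate the given family by functions whose $\omega$-sections are measurable, and then join the two families along a skew set. The idea of making sample functions agree almost everywhere with members of an independent family on $I$ is due to Podczeck \cite{Podczeck}. The simulation is a transfinite version of Rosenblatt's transformation \cite{Rosenblatt}.

\begin{proposition}\label{P:transfer}
Suppose that $I\times\Omega$ contains a skew set $Z$. Let $(w_a)_{a\in A}$ be an event-wise measurable family of $\{0,1\}$-valued processes. Assume one of the following.
\begin{enumerate}
\item[(A)] The space $I$ carries independent uniform variables indexed by all subsets of $I$.
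\item[(B)] The set $A$ is countable and, for some infinite cardinal $\theta$, the space $I$ carries $\theta$ independent uniform variables and $\Omega$ is a union of $\theta$ null sets.
\end{enumerate}
Then the $w_a$ have modifications measurable in a common Fubini extension.
\end{proposition}

\pf{Proof} There are four steps.

\step{1} Let $\cW$ be generated by $\cI\otimes\cF$ and the $w_a$. It is generated by the $\pi$-system of sets
\[
H(S,E,F)=(S\times E)\cap\{w_a=1\text{ for all }a\in F\},
\]
where $S\in\cI$, $E\in\cF$ and $F\subseteq A$ is finite. By event-wise measurability and Dynkin's theorem, $i\mapsto P(H_i)$ is defined and measurable for every $H\in\cW$. Hence $Q(H)=\int P(H_i)\ud\lambda$ is a probability measure extending $\lambda\otimes P$. This is the one-way Fubini measure of \cite{HS06}.

Well-order $A$. Let $\cW_a$ be generated by $\cI\otimes\cF$ and the $w_b$ with $b<a$, and let $p_a=\mathrm{E}_Q[w_a\mid\cW_a]$. We can write
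\[
p_a(i,\omega)=\phi_a\bigl(i,\omega,(w_b(i,\omega))_{b<a}\bigr),
\]
where $\phi_a$ is $[0,1]$-valued and measurable for the product $\sigma$-algebra. Regard $\cF$ as a $\sigma$-algebra on $I\times\Omega$, and let $\Omega_a\in\cF$ be the set on which a fixed version of $\mathrm{E}_Q[p_a(1-p_a)\mid\cF]$ is positive. Outside $I\times\Omega_a$ we have $p_a\in\{0,1\}$ almost everywhere. Replacing $\phi_a$ there by the indicator of $\{\phi_a=1\}$, we may assume that
\begin{equation}\label{E:det}
\phi_a(i,\omega,\cdot)\text{ is $\{0,1\}$-valued whenever }\omega\notin\Omega_a.
\end{equation}
For $H\in\cW_a$, the conditional probability of $\{w_a\ne1_H\}$ given $\cW_a$ is $1_H(1-p_a)+(1-1_H)p_a$, which is at least $p_a(1-p_a)$. Therefore
\begin{equation}\label{E:pos}
Q\bigl((I\times E)\cap\{w_a\ne1_H\}\bigr)>0
\quad\text{if } H\in\cW_a,\ E\subseteq\Omega_a,\ P(E)>0.
\end{equation}

\step{2} We find independent uniform variables $u_t:I\to(0,1)$, $t\in T$, and labels $c_a:\Omega_a\to T$ such that the sets
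\begin{equation}\label{E:labels}
\{\omega\in\Omega_a:c_a(\omega)=t\}
\quad\text{and}\quad
\{\omega\in\Omega_a\cap\Omega_b:c_a(\omega)=c_b(\omega)\}
\end{equation}
are null for all $t\in T$ and all $a\ne b$.

Under (B), partition $\Omega$ into null sets indexed by $\xi<\theta$. Take $T=A\times\theta$, and put $c_a=(a,\xi)$ on the $\xi$-th set.

Under (A), let $T$ be the power set of $I$, and label each state by its original sample function:
\[
c_a(\omega)=\{i\in I:w_a(i,\omega)=1\}.
\]
We claim that, for $H\in\cW_a$, the set $R=\{\omega\in\Omega_a:c_a(\omega)=H_\omega\}$ is null. Let $E\subseteq\Omega_a$ be a measurable envelope of $R$. For each $i$, the event $E\cap\{w_a(i,\cdot)\ne1_H(i,\cdot)\}$ is disjoint from $R$, and is therefore null. Integrating over $i$ and using (\ref{E:pos}) gives $P(E)=0$, as claimed.

Taking $H=\{w_b=1\}$ with $b<a$ shows that the second set in (\ref{E:labels}) is null. Suppose that the first set is not null, and let $E$ be its measurable envelope. For every $i$ we then have $w_a(i,\cdot)=1_t(i)$ almost surely on $E$. Thus $1_t(i)=P(w_a(i,\cdot)=1\mid E)$, and event-wise measurability gives $t\in\cI$. The claim with $H=t\times\Omega$ now yields a contradiction.

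\step{3} Let $\nu$ be the product of the uniform distributions on $(0,1)^A$. Define $\{0,1\}$-valued functions on $I\times\Omega\times(0,1)^A$ recursively by
\[
\Psi_a(i,\omega,r)=1
\iff r_a\le\phi_a\bigl(i,\omega,(\Psi_b(i,\omega,r))_{b<a}\bigr).
\]
By induction, $\Psi_a$ is product measurable and involves only the coordinates $r_b$ with $b\le a$. By (\ref{E:det}) and induction, $\Psi_a(i,\omega,\cdot)$ does not depend on those $r_b$ for which $\omega\notin\Omega_b$.

The law of $(i,\omega,(\Psi_a)_{a\in A})$ under $\lambda\otimes P\otimes\nu$ equals that of $(i,\omega,(w_a)_{a\in A})$ under $Q$. Indeed, suppose that the laws agree for all finite sets of indices below $a$, and hence for the whole family of indices below $a$. The coordinate $r_a$ is independent of $(i,\omega,(\Psi_b)_{b<a})$. So $\Psi_a$ has conditional expectation $\phi_a(i,\omega,(\Psi_b)_{b<a})$ given these variables, and $w_a$ has the corresponding conditional expectation under $Q$. The laws therefore agree for the indices up to and including $a$.

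Now put $r_b(i,\omega)=u_{c_b(\omega)}(i)$ if $\omega\in\Omega_b$, and $r_b(i,\omega)=1/2$ otherwise. Define
\[
v_a(i,\omega)=\Psi_a\bigl(i,\omega,r(i,\omega)\bigr).
\]
For every $\omega$, the function $v_a(\cdot,\omega)$ is $\cI$-measurable.

Fix $S\in\cI$ and a finite set $F\subseteq A$, and let $G=1_S\prod_{a\in F}\Psi_a$. There are a countable set $J\subseteq A$ and a countably generated $\sigma$-algebra $\cI_0\subseteq\cI$ such that $G$ is measurable for the product of $\cI_0$, $\cF$ and the Borel sets of $(0,1)^J$. There is also a countable set $T_0\subseteq T$ such that $\cI_0$ is independent of $(u_t)_{t\notin T_0}$. To see this, take a countable algebra generating $\cI_0$. The conditional probability of each of its members given $(u_t)_{t\in T}$ involves only countably many $u_t$; let $T_0$ contain all these indices.

By Step 2, for almost every $\omega$ the labels $c_b(\omega)$ with $b\in J$ and $\omega\in\Omega_b$ are distinct and lie outside $T_0$. For such $\omega$, the corresponding functions $r_b(\cdot,\omega)$ are independent uniform variables, jointly independent of $\cI_0$. The other coordinates of $r$ do not affect $G(\cdot,\omega,\cdot)$. Hence
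\[
\int_S\prod_{a\in F}v_a(i,\omega)\ud\lambda(i)
=\int_I\int G(i,\omega,r)\ud\nu(r)\ud\lambda(i)
\]
for almost every $\omega$. In particular, the left side is measurable in $\omega$. By the equality of laws, for every $E\in\cF$,
\begin{equation}\label{E:column}
\int_E\int_S\prod_{a\in F}v_a(i,\omega)\ud\lambda\ud P=Q\bigl(H(S,E,F)\bigr).
\end{equation}

\step{4} Let $\tilde w_a=v_a$ on $Z$ and $\tilde w_a=w_a$ off $Z$. For every $i$ we have $\tilde w_a(i,\cdot)=w_a(i,\cdot)$ almost surely, so $\tilde w_a$ is a modification of $w_a$. For every $\omega$ we have $\tilde w_a(\cdot,\omega)=v_a(\cdot,\omega)$ almost everywhere.

Consider the sets $H\subseteq I\times\Omega$ whose sections are all measurable, for which $P(H_i)$ and $\lambda(H_\omega)$ are measurable functions, and for which $\int P(H_i)\ud\lambda=\int\lambda(H_\omega)\ud P$. They form a Dynkin system. This system contains every set
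\[
(S\times E)\cap\{\tilde w_a=1\text{ for all }a\in F\},
\]
because both iterated integrals equal $Q(H(S,E,F))$: one by the definition of $Q$, the other by (\ref{E:column}). It therefore contains the $\sigma$-algebra generated by $\cI\otimes\cF$ and the $\tilde w_a$. On that $\sigma$-algebra, the common value of the iterated integrals is a probability measure extending $\lambda\otimes P$. Linearity and monotone convergence extend the Fubini property from indicators to all integrable functions. \eop

We turn to the agent space. Its construction combines the almost invariant sets of Kakutani and Oxtoby \cite{KO} with Hausdorff's method of producing large independent families. The additional feature is property (b) below, which supplies skew sets.

\begin{proposition}\label{P:space}
There is a complete extension $(I,\cI,\lambda)$ of the Lebesgue unit interval, invariant under all Borel bijections that preserve Lebesgue measure, which carries
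\begin{enumerate}
\item[(a)] independent uniform variables $u_t$ indexed by all subsets $t$ of $I$;
\item[(b)] a family of countable sets $N_i\subseteq[0,1]$, $i\in I$, such that each $y\in[0,1]$ belongs to $N_i$ for almost every $i$.
\end{enumerate}
\end{proposition}

\pf{Proof} Let $K$ be the set of pairs $(N,\sigma)$, where $N\subseteq[0,1]$ is countable and $\sigma$ maps a countable family of subsets of $N$ into $(0,1)$. Then $|K|=\cc$.

\step{1} We construct a map $k:I\to K$ with two properties. It takes every value $\cc$ times on every uncountable compact set. Also, for each measure-preserving Borel bijection $g$, we have $k\circ g=k$ outside a set of cardinality less than $\cc$.

List these bijections as $(g_\xi)_{\xi<\cc}$, and let $G_\xi$ be the group generated by $\{g_\zeta:\zeta\le\xi\}$. List as $(C_\xi,k_\xi)_{\xi<\cc}$ all pairs consisting of an uncountable compact subset of $I$ and an element of $K$, each pair occurring $\cc$ times. Choose recursively
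\[
x_\xi\in C_\xi\setminus\bigcup_{\zeta<\xi}G_\xi x_\zeta .
\]
This is possible because the excluded set has cardinality at most $\max(|\xi|,\aleph_0)<\cc$. The orbits $O_\xi=G_\xi x_\xi$ are pairwise disjoint. Let $k=k_\xi$ on $O_\xi$, and let $k$ be constant on the remainder of $I$. The first property is clear.

If $g=g_\beta$, then $g$ maps $O_\xi$ onto itself for each $\xi\ge\beta$. So $k\circ g=k$ outside $B\cup g^{-1}(B)$, where $B=\bigcup_{\xi<\beta}O_\xi$ has cardinality less than $\cc$. This is the second property.

\step{2} Write $k(i)=(N_i,\sigma_i)$. For $t\subseteq I$, let $u_t(i)=\sigma_i(t\cap N_i)$ when this is defined, and let $u_t(i)=1/2$ otherwise. Let $T$ be the power set of $I$. Give $Y=[0,1]\times(0,1)^T$ the product of the Borel $\sigma$-algebras and the product $\rho$ of the uniform distributions. Define $\Theta:I\to Y$ by $\Theta(i)=(i,(u_t(i))_{t\in T})$.

Let $\cJ$ consist of the sets $J\subseteq I$ such that, for some countable $N\subseteq[0,1]$, fewer than $\cc$ points $i\in J$ satisfy $N\subseteq N_i$. Since $\cc$ has uncountable cofinality, $\cJ$ is a $\sigma$-ideal.

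We show that $\Theta^{-1}(H)\notin\cJ$ whenever $\rho(H)>0$. Fix a countable set $N$. The set $H$ is determined by the first coordinate and by the coordinates in some countable set $T_0\subseteq T$. By Fubini's theorem, there are values $(r_t)_{t\in T_0}$ at which the section of $H$ is a Borel set of positive measure. This section contains an uncountable compact set $C$. Choose a countable set $N'\supseteq N$ such that the sets $t\cap N'$, $t\in T_0$, are distinct, and put $\sigma(t\cap N')=r_t$. There are $\cc$ points $i\in C$ with $k(i)=(N',\sigma)$. Each of them lies in $\Theta^{-1}(H)$ and satisfies $N\subseteq N_i$, as required.

It follows that
\[
\lambda\bigl(\Theta^{-1}(H)\,\triangle\,J\bigr)=\rho(H)
\qquad(H\subseteq Y\text{ measurable},\ J\in\cJ)
\]
is a well-defined probability measure on the $\sigma$-algebra of all such sets. Let $(I,\cI,\lambda)$ be its completion. Since $\Theta$ preserves measure, $\lambda$ extends Lebesgue measure and (a) holds. Since $\{i:y\notin N_i\}\in\cJ$, property (b) holds.

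Finally, let $g$ be a measure-preserving Borel bijection. By Step 1, $g^{-1}(J)\in\cJ$ for each $J\in\cJ$, and $\Theta\circ g=(g\times\mathrm{id})\circ\Theta$ outside a member of $\cJ$. As $g\times\mathrm{id}$ preserves $\rho$, the map $g$ preserves $\cI$ and $\lambda$. \eop

\pf{Proof of Theorem \ref{T:main}} Take the space of Proposition \ref{P:space}. Event-wise measurability is unaffected by modifications, and it holds for any family measurable in a Fubini extension. So (i) implies (ii).

For the converse, Lemma \ref{L:reduce} allows us to assume that the processes are $\{0,1\}$-valued and that $P$ is saturated. Choose a uniform variable $\pi:\Omega\to[0,1]$, and put
\[
Z=\{(i,\omega):\pi(\omega)\in N_i\}.
\]
Each $Z_i$ is null because $N_i$ is countable, and each $Z_\omega$ has measure one by Proposition \ref{P:space}(b). Now apply Proposition \ref{P:transfer} under (A). \eop

The remaining theorems require necessary conditions for richness. The following lemma is a quantitative form of the known necessity of saturation \cite{Podczeck}.

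\begin{lemma}\label{L:cover}
Suppose that $\lambda\otimes P$ has a rich Fubini extension. Then there is a map $g:I\times\Omega\to\{-1,1\}$, all of whose sections are measurable, such that for each $h\in L^2(P)$ we have $\int g_ih\ud P=0$ for almost every $i$. Moreover, $I$ is a union of $\tau(P)$ null sets and $\Omega$ is a union of $\tau(\lambda)$ null sets.
\end{lemma}

\pf{Proof} Let $f$ witness richness. Put $g=1$ where $f>1/2$ and $g=-1$ elsewhere. Reset $g(\cdot,\omega)$ to $1$ on the null set of states where it is not measurable. Every $g_i$ has mean zero, so the first assertion follows from Lemma \ref{L:bessel}. For $h\in L^2(\lambda)$ and $E\in\cF$, the Fubini property gives
\[
\int_E\int_I g_\omega h\ud\lambda\ud P=\int_I h(i)\int_E g_i\ud P\ud\lambda=0.
\]
Hence also $\int g_\omega h\ud\lambda=0$ for almost every $\omega$.

Choose $E$ of positive measure such that $L^2(E)$ has an orthonormal basis $(h_\xi)_{\xi<\tau(P)}$. No $g_i$ vanishes on $E$, so the null sets $\{i:\int_E g_ih_\xi\ud P\ne0\}$ cover $I$. The same argument with the factors exchanged covers $\Omega$. \eop

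To produce a skew set from $g$, we encode the Fourier spectrum of $g_i$ in a set too small to support a diffuse measure. A subset of a Polish space is \emph{universally null} if it has outer measure zero for every finite Borel measure that vanishes on points. By a theorem of Hausdorff, $\{0,1\}^\N$ has a universally null subset of cardinality $\aleph_1$; see \cite[\S5]{Miller}.

For a finite set $F\subseteq\Gamma$ and $x\in\{-1,1\}^\Gamma$, write $\chi_F(x)=\prod_{\gamma\in F}x_\gamma$. These characters form an orthonormal basis of $L^2(m)$, and we write $\hat h(F)=\int h\chi_F\ud m$.

\begin{proposition}\label{P:skew}
Let $\Gamma$ be infinite, let $\Omega=\{-1,1\}^\Gamma$, and let $g:I\times\Omega\to\{-1,1\}$ have all its sections measurable. Suppose that
\begin{enumerate}
\item[(a)] for each finite $F\subseteq\Gamma$, we have $\hat g_i(F)=0$ for almost every $i$;
\item[(b)] there is $\Gamma_0\subseteq\Gamma$ with $|\Gamma_0|\le\aleph_1$ such that $\hat g_i(F)=0$ for all $i$ whenever $F\not\subseteq\Gamma_0$.
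\end{enumerate}
Then $I\times\Omega$ contains a skew set.
\end{proposition}

\pf{Proof} Since $\Gamma$ is infinite, $\Omega^\N$ is isomorphic to $\Omega$. So it suffices to find a skew set in $I\times\Omega^\N$.

\step{1} Choose distinct points $z_\gamma$, $\gamma\in\Gamma_0$, in a universally null set $U\subseteq\{0,1\}^\N$. Let $\Sigma$ be the countable set of finite binary strings, and let $C$ be the compact group $\{-1,1\}^\Sigma$. For $z\in\{0,1\}^\N$, define $e(z)\in C$ by setting $e(z)_\sigma=-1$ exactly when $\sigma$ is an initial segment of $z$. Finitely many distinct sequences have distinct initial segments of some common length. So distinct finite sets of sequences have distinct products $\prod e(z)$. In particular, the map
\[
q(F)=\prod_{\gamma\in F}e(z_\gamma),\qquad F\subseteq\Gamma_0\text{ finite},
\]
is injective.

Its range $V$ is universally null. To check this, first note that each power $U^n$ is universally null. Indeed, given a finite Borel measure vanishing on points, let $A_j$ be the countable set of atoms of its $j$-th marginal. Then $U^n$ is covered by the countable set $\prod_jA_j$ and the $n$ null sets on which the $j$-th coordinate lies in $U\setminus A_j$. Next, $(z^1,\dots,z^n)\mapsto\prod_je(z^j)$ is continuous and injective on the Borel set of lexicographically increasing $n$-tuples. It is therefore a Borel isomorphism onto a Borel set, and it carries universally null sets to universally null sets. Finally, take the union over $n$.

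\step{2} By (b) and Parseval's identity,
\[
\mu_i=\sum_{F\subseteq\Gamma_0\text{ finite}}\hat g_i(F)^2\,\delta_{q(F)}
\]
is a probability measure on $C$, concentrated on a countable subset of $V$. For a finite set $s\subseteq\Sigma$, define $\epsilon^s\in\Omega$ by $\epsilon^s_\gamma=\chi_s(e(z_\gamma))$ for $\gamma\in\Gamma_0$, and by $\epsilon^s_\gamma=1$ otherwise. Then $\chi_F(\epsilon^s)=\chi_s(q(F))$ for $F\subseteq\Gamma_0$. Another application of Parseval's identity gives
\begin{equation}\label{E:spec}
\int_\Omega g_i(x)\,g_i(x\epsilon^s)\ud m(x)
=\sum_F\hat g_i(F)^2\chi_F(\epsilon^s)
=\int_C\chi_s\ud\mu_i .
\end{equation}
Let $Z$ be the set of pairs $(i,(x^n)_{n\ge1})\in I\times\Omega^\N$ such that, for some finite $s\subseteq\Sigma$, the averages
\begin{equation}\label{E:avg}
\frac1n\sum_{j=1}^n g(i,x^j)\,g(i,x^j\epsilon^s)
\end{equation}
fail to converge to $\int\chi_s\ud\mu_i$. There are only countably many $s$. By (\ref{E:spec}) and the strong law of large numbers, every $Z_i$ is null.

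\step{3} Fix any sequence $\mathbf{x}=(x^n)$, and put $R=I\setminus Z_{\mathbf{x}}$. The outer measure $\lambda^*$ restricts to a measure $\lambda_R$ on the trace $\sigma$-algebra $\{S\cap R:S\in\cI\}$. The averages (\ref{E:avg}) are $\cI$-measurable functions of $i$, so $i\mapsto\int\chi_s\ud\mu_i$ is trace measurable on $R$. The indicator of any clopen subset of $C$ is a finite linear combination of the $\chi_s$. By Dynkin's theorem, $i\mapsto\mu_i(B)$ is trace measurable on $R$ for every Borel set $B\subseteq C$. Thus
\[
\mu(B)=\int_R\mu_i(B)\ud\lambda_R(i)
\]
defines a finite Borel measure on $C$. It vanishes on points, by (a) and the injectivity of $q$. Hence some Borel set $B\supseteq V$ has $\mu(B)=0$. But $\mu_i(B)=1$ for every $i$, so $\lambda^*(R)=\mu(B)=0$. Therefore $\lambda(Z_{\mathbf{x}})=1$, and $Z$ is skew. \eop

\pf{Proof of Theorem \ref{T:char}} Since $D$ is saturated, (i) implies (ii).

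Assume (ii). As $\tau(m)=\aleph_1$, Lemma \ref{L:cover} shows that $I$ is a union of $\aleph_1$ null sets and that $\cov(D)\le\tau(\lambda)$. The map $g$ of that lemma satisfies the hypotheses of Proposition \ref{P:skew} with $\Gamma_0=\Gamma=\omega_1$. This gives (iii).

Assume (iii). By Lemma \ref{L:reduce}, it suffices for (iv) to treat a countable family of $\{0,1\}$-valued processes on a saturated space $\Omega$. Pulling back along a measure-preserving map $\Omega\to D$, we obtain a skew set in $I\times\Omega$ and a cover of $\Omega$ by $\cov(D)$ null sets. By Maharam's theorem, $I$ carries $\cov(D)$ independent uniform variables. Proposition \ref{P:transfer} under (B) gives (iv).

Assume (iv), and let $\Omega$ be saturated. Choose independent uniform variables $(U_\xi)_{\xi<\omega_1}$ on $\Omega$ and a map $\alpha:I\to\omega_1$ with null fibers. The process $f_i=U_{\alpha(i)}$ is essentially pairwise independent, and it is event-wise measurable by Lemma \ref{L:bessel}. A Fubini extension in which it has a measurable modification is rich. This gives (i). \eop

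\pf{Proof of Corollary \ref{C:main}} Part (a) follows from Lemma \ref{L:bessel}, Theorem \ref{T:main} and Lemma \ref{L:lln}.

For (b), choose $\aleph_1$ points $y\in[0,1]$. No $N_i$ contains all of them, so the corresponding null sets $\{i:y\notin N_i\}$ cover $I$. Together with Theorem \ref{T:main}, this verifies Theorem \ref{T:char}(iv). So every saturated $P$ admits a rich Fubini extension with $\lambda$. Conversely, if a rich Fubini extension exists, then $\tau(P)$ is uncountable by Lemma \ref{L:cover}.

For (c), choose independent uniform variables $(U_i)_{i\in I}$ on $\Omega$. By (a), we may take the process $U$ to be measurable in a Fubini extension. Given $X$ and $\varphi$, there is a product measurable map $\Phi:I\times[0,1]\to X$ such that every $\Phi(i,\cdot)$ carries the uniform distribution to $\varphi(i)$ \cite[Lemma 3.22]{Kallenberg}. Take $f(i,\omega)=\Phi(i,U(i,\omega))$. \eop

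\pf{Proof of Theorem \ref{T:ind}} (a) Clearly (i) implies (ii). Assume (ii). Restrict the measure of Proposition \ref{P:space} to the $\sigma$-algebra generated by the Borel sets and $\aleph_1$ of the variables $u_t$, and complete it. The result is a Lebesgue extension $\lambda'$ with $\tau(\lambda')=\aleph_1$. Lemma \ref{L:cover}, applied to $\lambda'\otimes m$, gives $\cov(D)=\aleph_1$.

Assume (iii), and write $D$ as an increasing union of null sets $M_\xi$, $\xi<\omega_1$. Let $I$ be saturated and let $\pi:I\to D$ preserve measure. The null sets $\pi^{-1}(M_\xi)$ cover $I$, and $\tau(\lambda)\ge\aleph_1=\cov(D)$. Let $\alpha(i)$ be the least $\xi$ with $\pi(i)\in M_\xi$, and put $Z=\{(i,x):x\in M_{\alpha(i)}\}$. Every $Z_i$ is null. If $x\in M_\xi$, then $I\setminus Z_x\subseteq\pi^{-1}(M_\xi)$. So $Z$ is skew, and Theorem \ref{T:char} gives (i).

(b) Suppose that a rich Fubini extension exists on $I\times\{-1,1\}^\Gamma$, and take $g$ from Lemma \ref{L:cover}. By that lemma, $\Gamma$ is uncountable. Let $A\subseteq I$ be non-null with $|A|=\aleph_1$, and give it the normalized subspace measure. Each $g_i$ has only countably many nonzero Fourier coefficients. So the restriction of $g$ to $A\times\{-1,1\}^\Gamma$ satisfies both hypotheses of Proposition \ref{P:skew}, and we obtain a skew set $Z$ in this product. The $\aleph_1$ null sets $Z_i$, $i\in A$, cover $\{-1,1\}^\Gamma$. Enlarge each of them to a null set determined by countably many coordinates. All the enlarged sets are then determined by one set of $\aleph_1$ coordinates. Their projections cover a copy of $D$ by $\aleph_1$ null sets, contrary to $\cov(D)>\aleph_1$. \eop

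\end{document}
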